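# Logarithmic syntomic Chern classes by splitting the boundary divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nizioł constructed, up to a power of $p$, Chern classes from the $K$-theory of the complement of a horizontal normal crossings divisor to logarithmic syntomic cohomology. Her proof uses the comparison of syntomic complexes with $p$-adic nearby cycles and the Beilinson–Lichtenbaum conjecture. We give a short proof that uses neither and removes the power of $p$. The idea is to parametrize the ways of writing the boundary as a sum of $d+1$ effective divisors. These parameter spaces have the same logarithmic cohomology as the original pair, while their $K$-theories form a simplicial resolution of the $K$-theory of the complement.

## 1. Introduction

### 1.1. Setting

Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\varpi$, fraction field $F$ and perfect residue field $k$. Put $W=W(k)$. Fix $n\ge1$. A subscript $n$ denotes reduction modulo $p^n$.

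A *pair* is a scheme $X$ of finite type over $R$ with a reduced divisor $D_X$, its *boundary*, of one of two types.

- **Smooth type.** Étale locally, $X$ is étale over $R[z_1,\dots,z_l]$ and $D_X=\{z_1\cdots z_b=0\}$. The log structure is that of $D_X$.
- **Semistable type.** The same holds with the ring $R[y_0,\dots,y_e,z_1,\dots,z_l]/(y_0\cdots y_e-\varpi)$. The log structure is that of $D_X$ and the special fibre.

The *interior* of $X$ is $X^\circ=X\setminus D_X$. A morphism of pairs is a morphism of log schemes over $R$ that carries interior into interior. Presheaves of spaces, limits and fibres are meant in the homotopical sense.

Using absolute log crystalline cohomology, put
$$\mathrm{Syn}(i)(X)=\operatorname{fib}\Big(R\Gamma_{\rm cr}(X_n,J^{[i]})\xrightarrow{\,p^i-\varphi\,}R\Gamma_{\rm cr}(X_n)\Big).$$
Define $\mathrm{Syn}^+(i)$ in the same way with $p(p^i-\varphi)$, and let $\omega=(\mathrm{id},p):\mathrm{Syn}(i)\to\mathrm{Syn}^+(i)$. These complexes are $\mathcal S'_n(i)$ and $\mathcal S^1_n(i)$ in [N16]. Put
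$$H_i=\Omega^\infty(\mathrm{Syn}(i)[2i]),\qquad H_i^+=\Omega^\infty(\mathrm{Syn}^+(i)[2i]).$$
Thus $\pi_jH_i(X)=H^{2i-j}(X,\mathcal S'_n(i))$.

Let $K(X)$ be the $K$-theory space of the underlying scheme. Put $K^\circ(X)=K(X^\circ)$, and let $\mathrm{res}:K\to K^\circ$ be restriction.

Let $\mathbb Z/p^n(i)'$ be the reduction of $(p^aa!)^{-1}\mathbb Z_p(i)$, where $a=\lfloor i/(p-1)\rfloor$. With $\jmath:X_F^\circ\to X$, put
$$\mathrm{Et}(i)(X)=R\Gamma_{\text{ét}}(X^\circ_F,\mathbb Z/p^n(i)'),\qquad \Psi(i)(X)=R\Gamma_{\text{ét}}\big(X_k,(R\jmath_*\mathbb Z/p^n(i)')|_{X_k}\big).$$
We have maps $\mathrm{Syn}(i)\xrightarrow{\alpha}\Psi(i)\xleftarrow{\rho}\mathrm{Et}(i)$, where $\alpha$ is the Fontaine–Messing period map. The restriction $\rho$ is an equivalence for proper $X$.

Finally, define the Riemann–Roch polynomials $Q_i$, homogeneous of weight $i-1$, by
$$\frac{\sum_{\ell\ge0}c_\ell}{\sum_{\ell\ge0}c_\ell\,(1-\xi)^{\mathrm{rk}-\ell}}=1+\xi\sum_{i\ge1}Q_i(\mathrm{rk},\xi;c_1,\dots,c_{i-1}),\qquad c_0=1.\tag{1.1}$$

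### 1.2. The theorem

**Theorem A.** *There are pointed maps $c_i:K(X^\circ)\to H_i(X)$ for $i\ge1$, natural in the pair $X$ and compatible with change of $n$, with the following properties.*

1. *The classes $c_i(x+y)$, $c_i(xy)$ and $c_i(\lambda^\ell x)$ are given by Grothendieck's universal polynomials in the ranks and Chern classes of $x$ and $y$. These are identities between homotopy classes of natural maps. The product identity also holds on $K^\circ\wedge K^\circ$.*

2. *The composite $c_i\circ\mathrm{res}$ is the classical syntomic Chern class. This determines the natural map $c_i$ up to homotopy.*

3. *Let $\iota:Y\hookrightarrow X$ be a regular divisor such that $X^Y=(X,D_X+Y)$ is again a pair. Give $Y$ the boundary $D_X\cap Y$. There is a map from the localization sequence to the Gysin sequence*
$$\begin{array}{ccccc}
K(Y^\circ)&\xrightarrow{\ \iota_*\ }&K(X^\circ)&\longrightarrow&K(X^\circ\setminus Y)\\
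\downarrow{\scriptstyle\theta}&&\downarrow{\scriptstyle c_i}&&\downarrow{\scriptstyle c_i}\\
H^+_{i-1}(Y)&\xrightarrow{\ \iota_!\ }&H_i(X)&\longrightarrow&H_i(X^Y)
\end{array}$$
*with $\theta\simeq\omega\,Q_i(\mathrm{rk},c_1(\mathcal N_{Y/X});c_1,\dots,c_{i-1})$.*

4. *We have $\alpha\circ c_i\simeq p^i\rho\circ c_i^{\text{ét}}$, where $c_i^{\text{ét}}$ is the étale Chern class on $X_F^\circ$.*

In weight $0$ one takes the rank. Nizioł's theorem [N16, Theorem 1.1] follows by multiplying $c_i$ by $p^{mi}$ and taking homotopy groups. This is spelled out in §6.

### 1.3. Previous work and what is new

For empty boundary, the classes come from Gillet's method [Gi]; see Gros [Gr] and Nizioł [N98, N08]. Somekawa [So] proposed removing boundary components one at a time by Riemann–Roch. According to [N16, §1], this works for one component, but the induction is incomplete. Asakura and Sato [AS] prove Riemann–Roch without assuming homotopy invariance, and consider Chern classes with log poles axiomatically.

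The only proof we know of the full statement is Nizioł's [N16]. It gives classes twisted by $p^{mi}$, for $m$ at least a constant $N$. It rests on the comparison theorems of Colmez–Nizioł [CN] and Ertl–Nizioł [EN], on the Bloch–Kato computation of nearby cycles, and on the Beilinson–Lichtenbaum conjecture proved by Rost and Voevodsky.

There are related results in stable motivic homotopy theory.

- Binda, Park and Østvær [BPØ] construct a logarithmic cyclotomic trace, assuming resolution of singularities.
- Park [P1] removes that assumption. He recovers $K(X^\circ)$ from the $K$-theory of all toric admissible blow-ups of $X\times(\mathbb P^1,\infty)^d$. His proof uses motivic homotopy theory over $\mathbb F_1$, cdh descent and the toric computations of [P2]. See also [MSL], and [Lun] for a single divisor.
- Annala, Hoyois and Iwasa [AHI] approach logarithmic cohomology through Atiyah duality and Tang's Gysin maps [Ta].

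We use none of these results.

The new ingredient is an explicit simplicial resolution of $K(X^\circ)$, whose exactness follows directly from Quillen's localization theorem. It yields a unique extension theorem (Theorem B). Properties (1), (2) and (4) then reduce formally to the classical theory, and (3) needs one deformation to the normal cone. We use no comparison theorem, no motivic cohomology and no induction on boundary components. The result is also stronger than that of [N16]: one can take $m=0$, and the classes are unique.

Several ideas are borrowed. The idea of recovering $K(X^\circ)$ as a geometric realization appears in [P1]. Our invariance condition is a special case of the invariance under $(\mathbb P^1,\infty)$ and admissible blow-ups used in [BPØ]. The presentation in Lemma 1 comes from the description of divisors by $[\mathbb A^1/\mathbb G_m]$, due to Deligne–Faltings and Olsson [Ol]. The deformation argument in §5 is that of Baum–Fulton–MacPherson and Gillet, and is also used in [N16].

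## 2. Standard facts used

**(F1) $K$-theory** [Q, TT]. On regular noetherian schemes, $K$ is a homotopy invariant Zariski sheaf and has localization sequences. On separated ones it is the $K$-theory of vector bundles. Push-forward satisfies the projection formula and Tor-independent base change. We also use Quillen's resolution and localization theorems for torus-equivariant coherent sheaves; see [Th].

**(F2) Hypercovers** [Lur, Lemma 6.5.3.11]. Let $A_\bullet\to A_\emptyset$ be an augmented simplicial space, regarded as a functor on finite ordered sets. Put $[d]=\{0,\dots,d\}$. If
$$A_{[d]}\longrightarrow\lim_{S\subsetneq[d]}A_S$$
is surjective on $\pi_0$ for every $d\ge0$, then $|A_\bullet|\to A_\emptyset$ is an equivalence.

**(F3) Crystalline cohomology** [BO; Ka; Ts99, §2.1]. It satisfies étale descent. Let $X_n\hookrightarrow Z$ be a closed immersion into a log smooth $W_n$-scheme, and let $J$ be the ideal of $X_n$ in its PD-envelope. Then $J^{[i-\bullet]}\otimes\Omega_Z^\bullet$ computes $R\Gamma_{\rm cr}(X_n,J^{[i]})$. Here forms are logarithmic, and $J^{[m]}$ is the structure sheaf of the envelope for $m\le0$. Locally the immersion can be made exact. The envelope is then the ordinary one, and the $J^{[m]}$ commute with flat base change in $Z$.

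**(F4) Classical Chern classes** [Gi, §2; N98, §2.3; N08, §2.2]. There are pointed natural maps $c_i^{\rm cl}:K\to H_i$ that are compatible in $n$ and satisfy the identities in Theorem A(1). A line bundle $L$ has total class $1+c_1(L)$, with $c_1$ given by the symbol map.

We recall why. Zariski locally, $K$ is $\mathbb Z\times BGL^+$. By homological stability, a map $K^\nu\to\Omega^\infty C[2i]$, for a sheaf of complexes $C$ in nonnegative degrees, amounts to classes in $H^{2i}((BGL_l)^\nu,C)$, $l\gg0$, indexed by the ranks. Over $W$, the group $H^{2i}((BGL_l)^\nu,\mathrm{Syn}(i))$ is the kernel of $p^i-\varphi$ on $H^{2i}_{\rm dR}((BGL_l)^\nu/W_n)$. The de Rham Chern classes therefore define $c_i^{\rm cl}$. On $(BGL_l)^\nu$, sums, products and $\lambda$-operations are given by virtual representations [GS, §4]. So the identities follow from those in de Rham cohomology.

**(F5) The period map** [FM, III.5; Ts99, §§3.1–3.2]. The map $\alpha$ is a natural, multiplicative map of complexes, and $\alpha c_1(L)=p\,\rho c_1^{\text{ét}}(L)$. The splitting principle on $BGL_l$ then gives the classical compatibility [N09, proof of Theorem 4.10]:
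$$\alpha\circ c_i^{\rm cl}\simeq p^i\rho\circ c_i^{\text{ét}}\circ\mathrm{res}.$$
We need nothing about the kernel or cokernel of $\alpha$.

## 3. The extension theorem

### 3.1. Invariant presheaves

Let $X$ be a pair and $E\subset D_X$ a regular divisor, possibly empty. Let $I(X,E)$ be the blow-up of $X\times\mathbb P^1$ along $E\times\{0\}$. Its boundary is the reduced preimage of $(D_X\times\mathbb P^1)\cup(X\times\{\infty\})$.

Suppose that locally $E=\{z=0\}$, and let $w$ be the coordinate on $\mathbb A^1$. The two charts of the blow-up replace $(z,w)$ by $(z,w/z)$ and by $(z/w,w)$. So $I(X,E)$ is a pair of the same type as $X$, with interior $X^\circ\times\mathbb A^1$.

The projection $q:I(X,E)\to X$ has two sections $\sigma_0,\sigma_1$, the strict transforms of $X\times\{0\}$ and $X\times\{1\}$. Write $q^*E=E'+E''$, where $E'$ is the strict transform of $E\times\mathbb P^1$ and $E''$ is exceptional. Then
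$$\sigma_1^*(E',E'')=(E,0),\qquad\sigma_0^*(E',E'')=(0,E).\tag{3.1}$$

Call a presheaf *invariant* if it sends every such $q$ to an equivalence. By (F1), $K^\circ$ is an invariant Zariski sheaf.

**Theorem B.** *Let $H$ be an invariant étale sheaf of spaces on the category of pairs. For every $\nu\ge0$, composition with $\mathrm{res}$ is an equivalence*
$$\operatorname{Map}((K^\circ)^\nu,H)\xrightarrow{\ \sim\ }\operatorname{Map}(K^\nu,H).$$

Call a pair *strict* if it is separated and the irreducible components of its boundary are regular. It suffices to prove Theorem B on the category of strict pairs. Indeed, any pair $X$ has an étale cover $X'\to X$ with $X'$ affine and strict. Its Čech nerve consists of strict pairs, and its pullback to any strict pair is a strict cover. By descent, $H(X)=\lim_{T\to X}H(T)$, with $T$ running over strict pairs. So $H$ is right Kan extended from strict pairs, and maps into $H$ can be computed there.

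For the rest of §3, all pairs are strict. For presheaves $A$ and $H$ we write $H(A)=\operatorname{Map}(A,H)$.

### 3.2. Splittings of the boundary

Let $D_1,\dots,D_r$ be the components of $D_X$. For a finite set $S$, define a presheaf of sets on pairs by
$$X\langle S\rangle(T)=\Big\{\big(f:T\to X,\ (E_{a,s})_{1\le a\le r,\ s\in S}\big)\ :\ \sum_{s\in S}E_{a,s}=f^*D_a\ \text{ for all }a\Big\},$$
where the $E_{a,s}$ are effective Cartier divisors on $T$. All these divisors are supported on $D_T$, so they can be pulled back along any morphism of pairs.

This construction is covariant in $S$, by summing over fibres. It is also covariant in $X$. If $g:X\to X'$ has $g^*D'_b=\sum_a m_{ba}D_a$, put $E'_{b,s}=\sum_a m_{ba}E_{a,s}$.

Write $X\langle d\rangle=X\langle[d]\rangle$. Then $X\langle\bullet\rangle$ is a cosimplicial presheaf, and
$$X\langle\emptyset\rangle=X^\circ,\qquad X\langle0\rangle=X.$$
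Let $\pi:X\langle d\rangle\to X$ be the projection. For $S\subset[d]$, the presheaf $X\langle S\rangle$ is the part of $X\langle d\rangle$ where $E_{a,s}=0$ for all $s\notin S$.

Fix $d$. Let $V(T)$ be the set of tuples $(f,(x_{a,s}))$, with $f:T\to X$ and $x_{a,s}\in\mathcal O(T)$ for $s\in[d]$, such that $\prod_s x_{a,s}$ is an equation of $f^*D_a$ for each $a$. The torus $G=\mathbb G_m^{r(d+1)}$ acts by scaling the $x_{a,s}$. For $S\subset[d]$, let $V_S\subset V$ be the locus where $x_{a,s}$ is invertible for all $a$ and all $s\notin S$.

**Lemma 1.** *The functor $V$ is represented by a strict pair, affine over $X$. Taking divisors of the $x_{a,s}$ gives a map $V_S/G\to X\langle S\rangle$ that is an isomorphism after Zariski sheafification. The action of $G(T)$ on $V(T)$ is free.*

*Proof.* Where the $D_a$ have equations $t_a$, the functor is represented by
$$\operatorname{Spec}\ \mathcal O_X[u_a^{\pm1},x_{a,s}]\Big/\Big(\prod_s x_{a,s}-u_at_a\Big),$$
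with boundary the preimage of $D_X$. Absorbing $u_a$ into $x_{a,0}$ identifies this with $\mathbb G_m^r\times\{\prod_s x_{a,s}=t_a\}$.

Étale locally, each $t_a$ can be taken to be $1$ or a boundary coordinate. In the first case we multiply $X$ by a torus. In the second we replace one boundary coordinate by a product of $d+1$ new ones. So $V$ is a pair, and the divisors $\{x_{a,s}=0\}$ are regular.

The $x_{a,s}$ are nonzerodivisors on $T$, so the action is free. Effective Cartier divisors have equations Zariski locally, unique up to units. Hence the map is injective and locally surjective. ∎

**Lemma 2.** *If $H$ is an invariant Zariski sheaf, then $\pi^*:H(X)\to H(X\langle d\rangle)$ is an equivalence.*

*Proof.* Fix $a$ and $s\ne0$. Let $\mu_{a,s}$ be the endomorphism of $X\langle d\rangle$ that replaces $(E_{a,0},E_{a,s})$ by $(E_{a,0}+E_{a,s},0)$. We claim that $\mu_{a,s}^*\simeq\mathrm{id}$ on $H(X\langle d\rangle)=H(V/G)$.

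Let $E=\{x_{a,s}=0\}\subset V$ and $V'=I(V,E)$. The torus acts on $V'$, and $q,\sigma_0,\sigma_1$ are equivariant. The map
$$q^*:H(V/G)\to H(V'/G)$$
is the limit of the maps $H(G^\ell\times V)\to H(G^\ell\times V')$. Each of these is an equivalence, because $G^\ell\times V'=I(G^\ell\times V,G^\ell\times E)$. So $q^*$ is an equivalence, and its two left inverses $\sigma_0^*$ and $\sigma_1^*$ are homotopic.

Pull back the tautological splitting from $V$ to $V'$. In it, replace
$$(q^*E_{a,0},\ q^*E_{a,s})\quad\text{by}\quad(q^*E_{a,0}+E'',\ E').$$
The new splitting is $G$-invariant, so it defines $h:V'/G\to X\langle d\rangle$. By (3.1), $h\sigma_1$ is the map of Lemma 1, and $h\sigma_0=\mu_{a,s}h\sigma_1$. This proves the claim.

The composite of all the $\mu_{a,s}$ is $v\pi$, where $v:X\langle0\rangle\to X\langle d\rangle$ is the inclusion. Hence $\pi^*v^*\simeq\mathrm{id}$. Also $\pi v=\mathrm{id}$. ∎

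### 3.3. The resolution of $K(X^\circ)$

A vector bundle on a presheaf of sets $A$ is a family of vector bundles, one on $T$ for each $T\to A$, with transitive pullback isomorphisms. A sequence is exact if it is exact on each $T$. Let $K^{\rm vb}(A)$ be the $K$-theory space of this exact category.

Pullback gives a map
$$K^{\rm vb}(A)\longrightarrow\lim_{T\to A}K(T)=K(A).$$
It is natural in $A$, and is an equivalence when $A$ is representable.

**Lemma 3.** *Restriction to $X\langle\emptyset\rangle$ is an equivalence*
$$\varepsilon:\ |K^{\rm vb}(X\langle\bullet\rangle)|\xrightarrow{\ \sim\ }K(X^\circ).$$

*Proof.* Fix $d$ and $S\subset[d]$. By Lemma 1 and Zariski descent, vector bundles on $X\langle S\rangle$ are $G$-equivariant vector bundles on $V_S$.

The scheme $V_S$ is affine over $X$, so equivariant coherent sheaves on it are graded modules over a graded $\mathcal O_X$-algebra. Such a module is generated by finitely many homogeneous coherent $\mathcal O_X$-submodules. Each of these is a quotient of a vector bundle on $X$, since $X$ is regular and separated. Thus every equivariant coherent sheaf is a quotient of an equivariant vector bundle.

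Since $V_S$ is regular of finite dimension, the resolution theorem gives
$$K^{\rm vb}(X\langle S\rangle)\simeq\Omega^\infty\mathbf K'(V_S),$$
naturally in $S\subset[d]$. Here $\mathbf K'$ is the connective $K$-theory spectrum of equivariant coherent sheaves.

Put $Z_s=\{\prod_a x_{a,s}=0\}$, so that $V_S=V\setminus\bigcup_{s\notin S}Z_s$. For a $G$-stable open set $U$ and $G$-stable closed sets $Z,Z'$, localization gives a fibre sequence of spectra
$$\mathbf K'(U\text{ on }Z\cap Z')\to\mathbf K'(U\text{ on }Z)\to\mathbf K'(U\setminus Z'\text{ on }Z).$$
Apply this in each of the $d+1$ directions of the cube $S\mapsto\mathbf K'(V_S)$. We obtain
$$\operatorname{fib}\Big(\mathbf K'(V)\to\lim_{S\subsetneq[d]}\mathbf K'(V_S)\Big)\simeq\mathbf K'(V\text{ on }Z_0\cap\dots\cap Z_d).$$
The right side is connective, so the map on the left is surjective on $\pi_0$. Since $\Omega^\infty$ preserves limits, (F2) applies. ∎

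### 3.4. Proof of Theorem B

For a presheaf of spaces $A$, put $LA(X)=|A(X\langle\bullet\rangle)|$. The functor $L$ preserves finite products, and $\pi$ gives a natural map $\eta_A:A\to LA$. By Lemma 2, $\eta_H$ and $\eta_{K^\circ}$ are equivalences.

Consider the maps, natural in $X$,
$$K(X)\xrightarrow{\pi^*}|K^{\rm vb}(X\langle\bullet\rangle)|\xrightarrow{\ \beta\ }LK(X)\xrightarrow{L(\mathrm{res})}LK^\circ(X)\xrightarrow{\ e\ }K^\circ(X).$$
Here $\beta$ is induced by $K^{\rm vb}\to K$, and $e$ is restriction to $X\langle\emptyset\rangle$. By construction,
$$\beta\pi^*=\eta_K,\qquad e\circ L(\mathrm{res})\circ\beta=\varepsilon,\qquad\varepsilon\pi^*=\mathrm{res},\qquad e\,\eta_{K^\circ}=\mathrm{id}.$$
In particular $e$ is inverse to $\eta_{K^\circ}$. By Lemma 3 we may define $\tau=\beta\varepsilon^{-1}:K^\circ\to LK$. It satisfies
$$\tau\circ\mathrm{res}\simeq\eta_K,\qquad L(\mathrm{res})\circ\tau\simeq\eta_{K^\circ}.$$

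Send $\phi:K^\nu\to H$ to $\eta_H^{-1}\circ L\phi\circ\tau^\nu$. The first relation and the naturality of $\eta$ show that this map restricts to $\phi$. If $\phi=\psi\circ\mathrm{res}^\nu$, the second relation shows that we recover $\psi$. These homotopies are natural in $\phi$ and $\psi$, so we have constructed an inverse to restriction. ∎

## 4. Construction, and properties (1), (2) and (4)

**Lemma 4.** *The étale sheaves $\mathrm{Syn}(i)$, $\mathrm{Syn}^+(i)$ and $\Psi(i)$ are invariant.*

*Proof.* The map $q$ is proper, and on the generic fibres of the interiors it is $X_F^\circ\times\mathbb A^1\to X_F^\circ$. So the assertion for $\Psi(i)$ follows from proper base change and homotopy invariance of étale cohomology in characteristic $0$.

For the other two, it suffices to treat $R\Gamma_{\rm cr}(X_n,J^{[i]})$ for all $i\ge0$. We may work étale locally on $X$. Let $t$ be an equation of $E$.

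Let $C\to\mathbb A^1$ be the blow-up of $\mathbb A^1\times\mathbb P^1$ at $(0,0)$. Give $\mathbb A^1$ the log structure of the origin. Give $C$ that of the fibre over the origin and the section $\infty$. This morphism is proper, flat, integral and log smooth, and $I(X,E)$ is its base change along $t$.

Each fibre is a line or two lines meeting in a point. So $\mathcal O(-\infty)$ has no cohomology on any fibre. Its Serre dual is the line bundle $\mathcal L$ of relative logarithmic $1$-forms, which therefore has none either. Hence, after any base change,
$$Rq_*\mathcal O=\mathcal O,\qquad Rq_*\mathcal L=0.\tag{4.1}$$

Choose an exact closed immersion $X_n\hookrightarrow Z$ into a log smooth $W_n$-scheme, and lift $t$ to its log structure. Put $Z'=Z\times_{\mathbb A^1}C$. Then $I(X,E)_n\hookrightarrow Z'$ is again such an immersion. By flatness, its divided power ideals are $q^*J^{[m]}$.

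There are exact sequences
$$0\to q^*\Omega_Z^b\to\Omega_{Z'}^b\to q^*\Omega_Z^{b-1}\otimes\mathcal L\to0.$$
By (4.1) and the projection formula,
$$J^{[i-b]}\otimes\Omega^b_Z\xrightarrow{\ \sim\ }Rq_*\big(q^*J^{[i-b]}\otimes\Omega^b_{Z'}\big)$$
for every $b$. Now apply (F3). ∎

By Theorem B for $\nu=0,1$, the pointed map $c_i^{\rm cl}:K\to H_i$ extends uniquely to a pointed natural map
$$c_i:K^\circ\to H_i.$$
This is the definition of $c_i$, and it proves **(2)**.

Each identity in **(1)** equates two natural maps $(K^\circ)^\nu\to H_i$, with $\nu=1$ or $2$. Restriction commutes with ranks, sums, products and $\lambda$-operations. So the two maps agree on $K^\nu$ by (F4), and they are homotopic by Theorem B.

The product identity descends to $K^\circ\wedge K^\circ$. Indeed, $H_i$ is an infinite loop object, so $[K^\circ\wedge K^\circ,H_i]_*\to[K^\circ\times K^\circ,H_i]_*$ is injective. Compatibility with change of $n$ follows from uniqueness.

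The two sides of **(4)** are natural maps $K^\circ\to\Omega^\infty\Psi(i)[2i]$. They agree on $K$ by (F5). They are therefore homotopic by Lemma 4 and Theorem B.

## 5. Gysin sequences

Let $X$ and $Y$ be as in Theorem A(3). The canonical Gysin sequence is Tsuji's residue sequence [Ts03, §§4.2–4.3]. We recall its construction to verify the two properties we need.

**Lemma 5.** *The residue along $Y$ gives a fibre sequence*
$$\mathrm{Syn}^+(i-1)(Y)[-2]\xrightarrow{\ \iota_!\ }\mathrm{Syn}(i)(X)\to\mathrm{Syn}(i)(X^Y).$$
*It is compatible with pullback along morphisms $f:(X',Y')\to(X,Y)$ with $f^*Y=Y'$. Moreover,*
$$\iota_!\circ\omega\circ\iota^*\simeq c_1(\mathcal O(Y))\cup(-).\tag{5.1}$$

*Proof.* On an affine étale cover, choose an equation $t$ of $Y$ and a closed immersion of $X$ into a log smooth $W$-scheme $Z_0$ with a Frobenius lift. Use $t$ to embed $X$ in $Z=Z_0\times\mathbb A^1$. Let $g$ be the last coordinate, and put $\varphi(g)=g^p$.

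On the $\ell$-th term of the Čech nerve, use $Z_0^{\ell+1}\times\mathbb A^1\times\mathbb G_m^\ell$, with last coordinates $g=g_0$ and $g_1/g_0,\dots,g_\ell/g_0$. The same product construction compares two choices and lifts a given morphism $f$. All the resulting maps commute with $\varphi$ and preserve $g$ up to a unit. They therefore respect the residue defined below, which gives both gluing and compatibility with pullback.

In degree $b$, the complex $\mathrm{Syn}(i)$ consists of elements
$$(x,y)\in(J^{[i-b]}\otimes\Omega_Z^b)\oplus(J^{[0]}\otimes\Omega_Z^{b-1}),\qquad d(x,y)=(dx,(p^i-\varphi)x-dy).$$
For $X^Y$ one uses the same envelope and allows $d\log g$. For $Y$ one uses $\{g=0\}\subset Z$.

After making the immersion exact, local equations of $X$ together with $g$ and $p$ form a regular sequence along $Y$. So $g$ is injective on each $J^{[m]}$, and its cokernel is the corresponding ideal for $Y$. It follows that
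$$\operatorname{Res}(d\log g\wedge x'+x'')=x'|_{g=0}\qquad(x',x''\text{ without poles along }g=0)$$
is surjective onto the terms for $Y$, with kernel the terms for $X$.

We have $\operatorname{Res}d=-d\operatorname{Res}$ and $\operatorname{Res}\varphi=p\varphi\operatorname{Res}$. Thus $(x,y)\mapsto(\operatorname{Res}x,-\operatorname{Res}y)$ gives an exact sequence of complexes
$$0\to\mathrm{Syn}(i)_X\to\mathrm{Syn}(i)_{X^Y}\to\mathrm{Syn}^+(i-1)_Y[-1]\to0.\tag{5.2}$$
Its connecting map is $\iota_!$, with the sign fixed below.

The right action of $\mathrm{Syn}(*)$ on $\mathrm{Syn}(i)$ is
$$(x,y)\cup(x',y')=\big(xx',\ (-1)^bp^i\,xy'+y\,\varphi(x')\big),\qquad b=\deg x.$$
For $\mathrm{Syn}^+(i-1)$ the formula is the same, again with the factor $p^i$. Substitution shows that (5.2) is linear over $\mathrm{Syn}(*)_X$. It also shows that $\omega(z)=\mathbf 1\cup z$, where $\mathbf 1=(1,0)\in\mathrm{Syn}^+(0)$. Hence $\iota_!\omega\iota^*z=\iota_!(\mathbf 1)\cup z$.

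Finally, write $M$ for log structures. The symbol map $M^{\rm gp}[-1]\to\mathrm{Syn}(1)$ sends a lift $u$ of a section to $(d\log u,\log(u^p/\varphi(u)))$ [Ts99, §2.2]. The residue of this element is $\operatorname{ord}_Y(u)\,\mathbf 1$. So symbols map the sequence
$$0\to M_X^{\rm gp}\to M_{X^Y}^{\rm gp}\to\mathbb Z_Y\to0,$$
shifted by $[-1]$, to (5.2) for $i=1$. With the usual sign convention, the boundary of $1\in\mathbb Z_Y$ is the class of $\mathcal O(Y)$. Thus $\iota_!(\mathbf 1)=c_1(\mathcal O(Y))$. ∎

**Proof of Theorem A(3).** Naturality of $c_i$ for $X^Y\to X$ gives the right-hand square with a specified homotopy. Taking fibres gives a map of fibre sequences, with some left-hand map
$$\theta_{X,Y}:K(Y^\circ)\to H^+_{i-1}(Y).$$
It remains to identify this map. By Lemma 5 and Tor-independent base change,
$$f^*\theta_{X,Y}\simeq\theta_{X',Y'}f^*\qquad\text{whenever }f^*Y=Y'.\tag{5.3}$$

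*Step 1: deformation.* Let $\widetilde X$ be the blow-up of $X\times\mathbb P^1$ along $Y\times\{0\}$. Give it as boundary the preimage of $(D_X\times\mathbb P^1)\cup(X\times\{\infty\})$. Let $\widetilde Y$ be the strict transform of $Y\times\mathbb P^1$. The charts of §3.1 show that $(\widetilde X,\widetilde Y)$ satisfies the hypotheses of (3), and that $\widetilde Y=I(Y,\emptyset)$ as a pair.

The fibre $X$ over $1$ meets $\widetilde Y$ transversally in $\sigma_1(Y)$. The exceptional divisor is a $\mathbb P^1$-bundle $\pi:P\to Y$, which we give the boundary $\pi^{-1}D_Y$. It meets $\widetilde Y$ transversally in $\sigma_0(Y)$. This is a section of $\pi$ with normal bundle $\mathcal N_{Y/X}$.

By Lemma 4, $\sigma_0^*\simeq\sigma_1^*$ on $H^+_{i-1}(\widetilde Y)$. Therefore (5.3) gives
$$\theta_{X,Y}\simeq\sigma_1^*\,\theta_{\widetilde X,\widetilde Y}\,q^*\simeq\sigma_0^*\,\theta_{\widetilde X,\widetilde Y}\,q^*\simeq\theta_{P,Y}.$$

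*Step 2: the case of $P$.* Zariski locally on $Y$, the map $P^Y\to Y$ is $I(Y,\emptyset)\to Y$. So the composite
$$\mathrm{Syn}(i)(Y)\xrightarrow{\pi^*}\mathrm{Syn}(i)(P)\to\mathrm{Syn}(i)(P^Y)$$
is an equivalence. Hence $\iota_!$ has a retraction.

Let $y:B\to K(Y^\circ)$ be any map of spaces, and put $\xi=c_1(\mathcal O_P(Y))$. The projection formula gives
$$\iota_*y=\iota_*\iota^*\pi^*y=\pi^*y-\pi^*y\cdot[\mathcal O_P(-Y)].$$
By properties (1) and (2), the total Chern class of $\pi^*y\cdot[\mathcal O_P(-Y)]$ in $\prod_\ell[B,H_\ell(P)]$ is
$$\sum_{\ell\ge0}\pi^*c_\ell(y)\,(1-\xi)^{\mathrm{rk}(y)-\ell}.$$
The sum formula, (1.1) and (5.1) now give
$$\begin{aligned}
\iota_!\theta_{P,Y}(y)=c_i(\iota_*y)&=\xi\cup Q_i\big(\mathrm{rk}(y),\xi;\pi^*c_\bullet(y)\big)\\
&=\iota_!\,\omega\,Q_i\big(\mathrm{rk}(y),c_1(\mathcal N_{Y/X});c_\bullet(y)\big).
\end{aligned}$$
Cancel $\iota_!$ and take $y$ to be the identity of $K(Y^\circ)$. The homotopy may be taken pointed, since the target is an infinite loop space. This completes the proof of Theorem A. ∎

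## 6. Nizioł's form of the theorem

Let $U=X^\circ$. Applying $\pi_j$ to $c_i$ gives
$$c_{ij}:K_j(U)\to H^{2i-j}(X,\mathcal S'_n(i)),\qquad j\ge0.$$

For $j\ge2$, an element of $K_j(U,\mathbb Z/p^n)$ is a pointed map from the Moore space $B=S^{j-1}\cup_{p^n}e^j$ to $K(U)$. Its composite with $c_i$ is a map $\widetilde C_*(B,\mathbb Z/p^n)\to\mathrm{Syn}(i)(X)[2i]$ in the derived category. Evaluating on the top cell gives
$$\bar c_{ij}:K_j(U,\mathbb Z/p^n)\to H^{2i-j}(X,\mathcal S'_n(i)).$$
This is the Hurewicz construction used in [N16, §5.1].

**Corollary** ([N16, Theorem 1.1], for every $m\ge0$). *The maps $p^{mi}c_{ij}$ and $p^{mi}\bar c_{ij}$ form functorial families, compatible in $n$. They are compatible with addition, products, $\lambda$-operations and the Gysin sequences. For empty boundary they are $p^{mi}$ times the classical classes. The period map sends them to $p^{(m+1)i}$ times the étale Chern classes.*

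*Proof.* The universal polynomials in (1) are homogeneous of weight $i$, so the identities survive the substitution $c_\ell\mapsto p^{m\ell}c_\ell$. This is the sense of compatibility in [N16, §5]. In (2) and (4), multiply both sides by $p^{mi}$. In (3), multiply the three vertical maps by $p^{mi}$ and pass to long exact sequences. ∎

**Explicit formulas.** Exclude $j=0$, and for finite coefficients exclude $p=j=2$. Then the product of two reduced classes vanishes on the top cell of the sphere or Moore space. So the classes are additive, and only the linear part of $Q_i$ contributes. By (1.1), the map on the divisor in the Gysin diagram is
$$y\longmapsto-\,\omega\sum_{\ell=1}^{i-1}\binom{i-1}{\ell-1}\,c_1(\mathcal N_{Y/X})^{i-1-\ell}\cup\bar c_{\ell j}(y),$$
and likewise for $c_{\ell j}$. Its leading term $-(i-1)\,\omega\,\bar c_{i-1,j}$ is the one computed in [N16, §6.2].

**The target of the period map.** The étale coefficients are $\mathbb Z/p^n(i)'$, as in the precise statement in [N16, §5.3]. For proper $X$, property (4) is the commutative square with values in $H^{2i-j}_{\text{ét}}(U_F,\mathbb Z/p^n(i)')$.

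For general $X$, the period map on $\mathrm{Syn}(i)$ lands in $\Psi(i)$. One reaches the cohomology of $U_F$, as in [N16], through the syntomic-étale complex $\mathrm{Syn}(i)\times_{\Psi(i)}\mathrm{Et}(i)$. The homotopy in (4) is precisely a natural lift of $c_i$ to this complex whose image in $\mathrm{Et}(i)$ is $p^ic_i^{\text{ét}}$. So that form of the compatibility also holds for every $X$.
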